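\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Vol}[1]{\mathrm{Vol}[#1]}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\Space}{\mathcal{P}}

\title{The Density Fingerprint through its Second Moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Edelsbrunner, Heiss, Kurlin, Smith, and Wintraecken showed that the density fingerprint of a periodic point set is invariant under isometries, Lipschitz continuous, and generically complete.
We give a short, elementary, and self-contained proof of this theorem in every dimension.
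Continuity follows from a union bound.
For completeness, we read the pairwise distances off a second moment and show that, generically, they can be assembled in only one way.
The argument needs only one of the two compared sets to be generic.
\end{abstract}

\section{Introduction}

This paper is about the following question: \emph{how much do we learn about a crystal by counting its points in a randomly placed ball?}
The probabilities of finding exactly $k$ points in a ball of radius $t$, for all $k$ and $t$, form the \emph{density fingerprint}.
It was introduced by Edelsbrunner, Heiss, Kurlin, Smith, and Wintraecken \cite{EHKSW21}, whose main theorem says that, generically, we learn everything, and that the probabilities are stable under perturbations.
Their proof has three substantial ingredients:
\begin{itemize}
  \item a lemma by which two nearby periodic sets share a lattice;
  \item an analysis of the volumes of intersections of up to four balls, only sketched in \cite{EHKSW21}, which places the singularities of the fingerprint at the circumradii of edges, triangles, and tetrahedra;
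  \item a procedure that recovers tetrahedra from the unlabeled circumradii and glues them together.
\end{itemize}
Our contribution is a proof that uses none of the three.
We state the theorem in $\R^d$, for any $d \geq 1$; the case treated in \cite{EHKSW21} is $d=3$.

\begin{maintheorem}
The density fingerprint of periodic sets in $\R^d$ has the following properties:
\begin{enumerate}
  \item isometric sets have the same fingerprint;
  \item the fingerprint is Lipschitz continuous with respect to the bottleneck distance, with a constant that depends only on $d$ and on the packing and covering radii;
  \item for every $m$, the space of periodic sets with at most $m$ motif points has a dense and open subset whose members are determined by their fingerprints, up to isometry, among all sets in this space.
\end{enumerate}
\end{maintheorem}

This is slightly more than is shown in \cite{EHKSW21}.
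In Part~2, we do not need the perturbation to be small, and the constant in $\R^3$ improves from $13R^2/r^3$ to $6R^2/r^3$.
In Part~3, the competing set need not be generic.
Our genericity conditions differ from those in \cite{EHKSW21}, and we do not claim that either implies the other.

The idea for Part~3 is as follows.
The second moment of the number of points in the ball involves only pairs of balls, and it reveals the set of distances.
If $Q$ has the same distances as a generic set $A$, we label each short difference vector of $Q$ with an equally long difference vector of $A$.
Scalar products with a single period of $Q$ select the signs of the labels and force the labeling to be additive.
An additive labeling that preserves lengths is an isometry.

\medskip
We know of no proof other than the original one in dimensions $d \geq 2$.
On the line, Anosova and Kurlin \cite{AK22} describe the density functions explicitly and deduce generic completeness.
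Widdowson and Kurlin \cite{WK21} prove generic completeness for a different invariant, in which the distances are grouped by motif point.
Closest to our approach are the theorems that generic finite sets are determined by their unlabeled distances, due to Boutin and Kemper \cite{BK04}, and that generic flat tori are determined by their spectra, due to Wolpert \cite{Wo78}.
From this line of work, see also \cite{GGTZ21}, we take the principle that a relation among generic lengths must hold identically.
The second moment formula is standard in the study of density fluctuations \cite{TS03}, and the arithmetic step in Lemma~\ref{lem:generic} is a classical argument in the spirit of Anning and Erd\H{o}s \cite{AE45}.
From \cite{EHKSW21} we keep the use of symmetric differences of balls, the radius beyond which a density function vanishes, and the device of imposing genericity only up to a threshold.
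None of these papers is needed to check the proofs.

\medskip
\noindent\textbf{Outline.}
Section~\ref{sec:background} fixes the notation.
Sections~\ref{sec:invariance}, \ref{sec:continuity}, and \ref{sec:completeness} prove the three parts of the Main Theorem, in this order.
Section~\ref{sec:discussion} adds two remarks and a question.

\section{Background}
\label{sec:background}

A basis $v_1,\ldots,v_d$ of $\R^d$ spans a \emph{lattice}, $\Lambda = \sum_i \Z v_i$, and a \emph{unit cell}, $U = \sum_i [0,1) v_i$.
A \emph{periodic set} has the form $A = M + \Lambda$, with a finite non-empty \emph{motif} $M \subseteq U$.
Its \emph{intensity} is $\rho_A = \# M / \Vol{U}$, and its \emph{distances} are the numbers $\norm{a-b}$ with $a,b \in A$, zero included.
Half the smallest positive distance is the \emph{packing radius}, and the largest distance from a point of $\R^d$ to $A$ is the \emph{covering radius}.

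We write $B(x;t)$ for the closed ball with center $x$ and radius $t$, and $\omega_d$ for the volume of the unit ball, with $\omega_0 = 1$.
The \emph{mean} of a bounded measurable $\Lambda$-periodic function, $f$, is
\begin{equation}
  \frac{1}{\Vol{U}} \int_U f \;=\; \lim_{s \to \infty} \frac{1}{\omega_d s^d} \int_{B(z;s)} f .
  \label{eq:mean}
\end{equation}
The equality holds for every center $z$, because the cells that meet the boundary of the ball have total volume $O(s^{d-1})$.
For the same reason, $\rho_A$ is the limit of $\#(A \cap B(z;s)) / (\omega_d s^d)$.
In particular, means and intensities do not depend on the choice of the lattice.

\section{The Density Fingerprint and its Invariance}
\label{sec:invariance}

\begin{definition}[Density Fingerprint \cite{EHKSW21}]
Let $N_t^A(x) = \#(A \cap B(x;t))$, which is also the number of balls $B(a;t)$, with $a \in A$, that contain $x$.
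For an integer $k \geq 0$, the \emph{$k$-th density function}, $\psi_k^A$, maps $t \geq 0$ to the mean of the indicator function of $\{x \mid N_t^A(x) = k\}$.
The \emph{density fingerprint} is the sequence $\Psi(A) = (\psi_0^A, \psi_1^A, \ldots)$.
\end{definition}

\begin{lemma}[Invariance]
Isometric periodic sets have equal density fingerprints.
\end{lemma}
\begin{proof}
If $Q = T(A)$ for an isometry $T$, then $N_t^Q \circ T = N_t^A$.
Apply \eqref{eq:mean} with the center $0$ for $A$ and the center $T(0)$ for $Q$.
\end{proof}

\section{Continuity}
\label{sec:continuity}

We use the distances of \cite{EHKSW21}, with the damping factor written for general $d$:
\[
  d_B(A,Q) = \inf_{\gamma} \sup_{a \in A} \norm{a - \gamma(a)}, \qquad
  d_\infty(\Psi(A),\Psi(Q)) = \sup_{k \geq 0} \frac{\norm{\psi_k^A - \psi_k^Q}_\infty}{(k+1)^{(d-1)/d}} ,
\]
in which $\gamma$ ranges over the bijections $A \to Q$.
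Averaging over large balls instead of unit cells removes the need for a common lattice.

\begin{theorem}[Continuity]
If the packing radii of the periodic sets $A, Q \subseteq \R^d$ are at least $r>0$ and their covering radii are at most $R$, then
\[
  d_\infty(\Psi(A),\Psi(Q)) \;\leq\; \frac{2^d \omega_{d-1}}{\omega_d} \cdot \frac{R^{d-1}}{r^d} \cdot d_B(A,Q) .
\]
For $d=3$, the constant is $6R^2/r^3$.
\end{theorem}
\begin{proof}
Let $\gamma \colon A \to Q$ be a bijection that moves no point by more than $\delta$.
If $N_t^A(x) \neq N_t^Q(x)$, then $x$ lies in the symmetric difference of $B(a;t)$ and $B(\gamma(a);t)$ for some $a \in A$.
A line parallel to $\gamma(a)-a$ meets this symmetric difference in length at most $2\delta$, so its volume is at most $2 \omega_{d-1} t^{d-1} \delta$.
Only points $a \in B(0;s+t+\delta)$ matter for $x \in B(0;s)$.
Summing over these points and letting $s \to \infty$ in \eqref{eq:mean}, we get
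\begin{equation}
  |\psi_k^A(t) - \psi_k^Q(t)| \;\leq\; 2 \rho_A \omega_{d-1} t^{d-1} \delta .
  \label{eq:union}
\end{equation}
For $t \geq R$, the balls of radius $R$ around the points of $A \cap B(x;t)$ cover $B(x;t-R)$, so $N_t^A(x) \geq (t/R-1)^d$, and the same holds for $Q$.
Hence $\psi_k^A(t) = \psi_k^Q(t) = 0$ for $t \geq 2R(k+1)^{1/d}$.
For smaller $t$, we use \eqref{eq:union} together with the packing bound $\rho_A \omega_d r^d \leq 1$.
Taking the infimum over $\delta$ gives the claim.
\end{proof}

\section{Completeness}
\label{sec:completeness}

We first extract the distances from the fingerprint, then define generic sets, and finally show that the distances of a generic set fit together in only one way.

\subsection{Distances from the Second Moment}

\begin{lemma}[Second Moment]
\label{lem:moment}
Periodic sets with equal fingerprints have the same intensity and the same distances.
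\end{lemma}
\begin{proof}
Let $\nu_A(s)$ be the number of pairs $(a,b) \in M \times A$ with $\norm{a-b} = s$, divided by $\Vol{U}$.
Then $\nu_A(0) = \rho_A$, and $\nu_A(s) > 0$ exactly if $s$ is a distance of $A$.
Let $V(s,t)$ be the volume of the intersection of two balls of radius $t$ whose centers are at distance $s$.
It is positive for $s < 2t$ and zero otherwise.
We compute the mean of $(N_t^A)^2$, using periodicity in the second step:
\[
  \sum_{k \geq 0} k^2 \psi_k^A(t)
  = \sum_{a,b \in A} \frac{\Vol{U \cap B(a;t) \cap B(b;t)}}{\Vol{U}}
  = \sum_{s} \nu_A(s) V(s,t) .
\]
Suppose $\Psi(A) = \Psi(Q)$ but $\nu_A \neq \nu_Q$.
A bounded interval contains only finitely many distances of either set, so there is a smallest $s$ with $\nu_A(s) \neq \nu_Q(s)$.
For $t$ slightly larger than $s/2$, the two second moments differ by $(\nu_A(s) - \nu_Q(s)) V(s,t) \neq 0$, a contradiction.
\end{proof}

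\subsection{Generic Periodic Sets}

We describe a periodic set with $n$ motif points by the matrix $P$ with columns $v_1,\ldots,v_d$, $p_1,\ldots,p_n$, in which the $v_i$ form a basis and the $p_i$ are distinct modulo $\Lambda$.
Such matrices form an open subset, $\Space_n$, of $\R^{d \times (d+n)}$.
As in \cite{EHKSW21}, openness and density refer to these coordinates, so the \emph{space of periodic sets with at most $m$ motif points} is the disjoint union of $\Space_1, \ldots, \Space_m$; see also Section~\ref{sec:discussion}.

Let $L = \Z^d \times \{0\} \subseteq \Z^{d+n}$, let $b_1,\ldots,b_n$ be the last $n$ unit vectors, and set
\[
  F = \{b_1,\ldots,b_n\} + L , \qquad E = F - F .
\]
Then $PL = \Lambda$, the periodic set is $A = PF$, and its difference vectors form $PE$.
We call the elements of $E$ \emph{labels}.
Modulo $L$, a label is either zero or equal to $b_i - b_j$ with $i \neq j$, and in the latter case we call $(i,j)$ its \emph{type}.

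\begin{lemma}[Labels]
\label{lem:labels}
\textup{(a)} If $x$ and $2x$ are labels, then $x \in L$.
\textup{(b)} If $Y \subseteq E$ and $Y - Y \subseteq E$, then $Y \subseteq F - b_j$ or $Y \subseteq b_j - F$ for some $j$.
\end{lemma}
\begin{proof}
Claim (a) holds because $2(b_i-b_j)$ is not a label for $i \neq j$.
For (b), we may ignore the elements of $L$.
If two types, $(i,j)$ and $(k,l)$, differ in both entries, then nothing cancels in $b_i - b_j - b_k + b_l$, so this is not a label.
Hence any two types in $Y$ agree in an entry.
Either they all have the same first entry, or two of them are $(i,j)$ and $(k,j)$ with $i \neq k$, and then they all have second entry $j$.
\end{proof}

For labels $u,x,y$ and an integer $k$, consider the polynomial
\[
  g_k(P) = (1-k) \norm{Px}^2 + k \norm{Py}^2 + (k^2-k) \norm{Pu}^2 .
\]
Its meaning is that if $Pu$, $Px$, $Py$ have the same lengths as some vectors $v$, $e$, $e+v$, then $g_k(P) = \norm{e+kv}^2$.
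We call $P$ \emph{generic for the threshold $\vartheta$} if the following two conditions hold for all labels $u \neq 0$, $x$, $y$, $z$ whose images under $P$ have length at most $\vartheta$:
\begin{enumerate}
  \item[I.] if $g_k(P)$ is a squared distance of $A$ for every $k \in \Z$, then $y = \pm x \pm u$ for some choice of signs;
  \item[II.] if $\scal{Pu}{P(x+y-z)} = 0$, then $z = x+y$.
\end{enumerate}
Write $D(P)$ for the diameter of the unit cell.

\begin{lemma}[Genericity]
\label{lem:generic}
For every $m$, the matrices $P \in \Space_n$ that are not generic for the threshold $12 m D(P)$ form a nowhere dense set.
\end{lemma}
\begin{proof}
Fix a closed ball $K \subseteq \Space_n$.
By compactness, for any given bound there are only finitely many labels $w$ such that $\norm{Pw}$ is below this bound for some $P \in K$.
Since $D$ is bounded on $K$, only finitely many choices of $u,x,y,z$ are relevant.
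It thus suffices to show that each choice causes violations in $K$ only on the zero sets of finitely many non-zero polynomials.
To see that a polynomial is non-zero, we evaluate it at the matrix $P_\xi$ whose first row is $\xi \in \Z^{d+n}$ and whose other rows vanish.

For Condition~II, let $w = x+y-z \neq 0$.
The polynomial $\scal{Pu}{Pw}$ is non-zero at $P_\xi$ whenever $\xi$ is orthogonal to neither $u$ nor $w$.

For Condition~I, suppose the four vectors $y \pm x \pm u$ are non-zero, and choose $\xi$ orthogonal to none of them and not to $u$.
With the integers $a = \scal{\xi}{u}$, $b = \scal{\xi}{x}$, $c = \scal{\xi}{y}$, and $\beta = c^2-a^2-b^2$, we have $g_k(P_\xi) = a^2k^2 + \beta k + b^2$, and therefore
\[
  (2a^2k+\beta)^2 - 4a^2 g_k(P_\xi) \;=\; \beta^2 - 4a^2b^2 \;=\; \bigl(c^2-(a+b)^2\bigr)\bigl(c^2-(a-b)^2\bigr) \;\neq\; 0 .
\]
A non-zero integer is a difference of two squares in only finitely many ways.
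Since $a \neq 0$, we can thus fix a $k$ for which $g_k(P_\xi)$ is not the square of an integer.
For every label $w$, the polynomial $g_k(P) - \norm{Pw}^2$ is then non-zero, because $\norm{P_\xi w}^2 = \scal{\xi}{w}^2$ is such a square.
A violation at $P \in K$ makes one of these polynomials vanish, and only finitely many $w$ can occur because $g_k$ is bounded on $K$.
\end{proof}

\subsection{Generic Completeness}

By Lemma~\ref{lem:generic}, the interior of the set of generic matrices is dense and open in each $\Space_n$.
Part~3 of the Main Theorem is therefore a consequence of the following.

\begin{theorem}[Generic Completeness]
\label{thm:complete}
Let $P \in \Space_n$ be generic for the threshold $\vartheta = 12 m D(P)$, and let $A = PF$.
Every periodic set $Q$ with at most $m$ motif points and $\Psi(Q) = \Psi(A)$ is isometric to $A$.
\end{theorem}
\begin{proof}
Let $\Gamma$ be a lattice for which $Q$ has at most $m$ motif points, and let $\mu$ be the covering radius of $\Gamma$.
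After a translation, $0 \in Q$, and so $\Gamma \subseteq Q$.

\medskip\noindent
\textsc{Step 1:} \emph{a finite patch.}
With $D = D(P)$, we have $\psi_0^Q(D) = \psi_0^A(D) = 0$.
The complement of the closed balls of radius $D$ around the points of $Q$ is thus an open null set, hence empty.
The distance to $\Gamma$ is a $\Gamma$-periodic $1$-Lipschitz function, so its range, $[0,\mu]$, is covered by intervals of length $2D$, one for each motif point.
Therefore $\mu \leq 2mD$, that is, $6\mu \leq \vartheta$.

Set $X = Q \cap B(0;2\mu)$.
Then $Q = X + \Gamma$.
Furthermore, $X \cap \Gamma$ generates $\Gamma$: if $h \in \Gamma$ is longer than $2\mu$, then a lattice point within distance $\mu$ of $h/2$ splits $h$ into a sum of two shorter lattice vectors.

\medskip\noindent
\textsc{Step 2:} \emph{an additive labeling.}
By Lemma~\ref{lem:moment}, every vector in $Q-Q$ has the same length as $Px$ for some label $x$.
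Fix a non-zero $v \in X \cap \Gamma$ and a label $u$ with $\norm{Pu} = \norm{v}$.
Given $e \in X-X$, choose labels $x,y$ with $\norm{Px} = \norm{e}$ and $\norm{Py} = \norm{e+v}$.
All three lengths are at most $6\mu \leq \vartheta$.
For every integer $k$ we have $e+kv \in Q-Q$, so $g_k(P) = \norm{e+kv}^2$ is a squared distance of $A$.
Condition~I gives $y = \pm x \pm u$, and expanding $\norm{Py}^2 = \norm{e+v}^2$ yields $\scal{Pu}{Px} = \pm\scal{v}{e}$.
Hence one of $x$ and $-x$ is a label, $\sigma(e)$, that satisfies
\begin{equation}
  \norm{P\sigma(e)} = \norm{e} \qquad \text{and} \qquad \scal{Pu}{P\sigma(e)} = \scal{v}{e} .
  \label{eq:label}
\end{equation}
Since $\scal{v}{e}$ is linear in $e$, Condition~II implies
\begin{equation}
  \sigma(e+e') = \sigma(e) + \sigma(e') \qquad \text{whenever } e,\ e',\ e+e' \in X-X .
  \label{eq:additive}
\end{equation}

\medskip\noindent
\textsc{Step 3:} \emph{the isometry.}
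Note that $X \subseteq X-X$, because $0 \in X$.
For $q,q' \in X$, we get $\sigma(q) - \sigma(q') = \sigma(q-q') \in E$ from \eqref{eq:additive}.
By \eqref{eq:label}, the map $q \mapsto P\sigma(q)$ thus preserves norms and distances on $X$, so it is the restriction of an orthogonal map, $T$.
Lemma~\ref{lem:labels}(b), applied to $Y = \sigma(X)$, shows that $TX \subseteq A'$, in which $A'$ is either $A - p_j$ or $p_j - A$ for some $j$.

For $h \in X \cap \Gamma$, we have $2h = h-(-h) \in X-X$, so $2\sigma(h) = \sigma(2h)$ is a label.
Lemma~\ref{lem:labels}(a) gives $Th = P\sigma(h) \in \Lambda$.
These vectors $h$ generate $\Gamma$, so $T\Gamma \subseteq \Lambda$, and
\[
  TQ \;=\; TX + T\Gamma \;\subseteq\; A' .
\]
Both $TQ$ and $A'$ are $T\Gamma$-periodic, and by Lemma~\ref{lem:moment} they have the same intensity.
They thus have equally many points in a unit cell of $T\Gamma$, and so $TQ = A'$.
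\end{proof}

The theorem also compares generic sets without a common bound on their motifs.
Use the threshold $12nD(P)$ in $\Space_n$, for every $n$, and let the set with the larger motif play the role of $A$.
This shows that the fingerprint is injective, up to isometry, on a dense and open subset of the disjoint union of all the $\Space_n$.

\section{Discussion}
\label{sec:discussion}

The proof of Lemma~\ref{lem:generic} places all violations, for all thresholds, in the zero sets of countably many non-zero polynomials.
Almost every $P$ is therefore generic for every threshold, and its fingerprint distinguishes $PF$ from \emph{all} non-isometric periodic sets, however large their motifs.

\medskip
Part~3 remains true if we identify matrices that describe the same set and give the sets with at most $m$ motif points the quotient topology.
To see this, note first that a generic $P$ has a primitive cell, meaning that $\Lambda$ contains all periods of $A$.
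Indeed, if $Px$ is a period of length at most $D(P)$, then $2Px = Pz$ for a label $z$, Condition~II gives $z = 2x$, and so $x \in L$.
Now let $W$ consist of the matrices in $\Space_n$, with $m/2 < n \leq m$, near which all matrices have primitive cells and describe sets that are determined as in Part~3.
Any other description of such a set with at most $m$ motif points has the same lattice, since its motif size is a multiple of $n$.
It thus arises by changing the basis, reordering the $p_i$, and translating them by lattice vectors, and these homeomorphisms of $\Space_n$ preserve $W$.
The image of $W$ is therefore open.
It is dense because repeated doubling of the cell gives every set a description with $m/2 < n \leq m$.

\medskip
Our proof reads only the second moment and $\psi_0$ from the fingerprint, and it does not address completeness without genericity.
Distances alone cannot settle that problem, since non-isometric crystals can have the same distances with the same multiplicities \cite{WT25}, and on the line even the whole fingerprint is incomplete \cite{AK22,EHKSW21}.
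We close with a more modest question.
The bound on the motif of $Q$ enters only in Step~1 of Theorem~\ref{thm:complete}.
Does $\Space_n$ have a dense and open subset whose members are determined among all periodic sets?

\end{document}
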